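\documentclass[10pt,reqno]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Singular overpartitions and an exchange of tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\footnotetext[1]{2020 AMS Classification Numbers: Primary, 05A17; Secondary, 05A19, 11P81.}

\noindent{\footnotesize{\bf Abstract.}
Andrews showed that $(k,i)$-singular overpartitions are equinumerous with a class of overpartitions defined by congruence conditions, and Seo and Yee refined his theorem and proved it bijectively. We give a short bijective proof of the refined theorem. It repeats a single step, the exchange of the tails of two decreasing rows, which is an involution.}

\section{Introduction}

A partition of $n$ is determined by its Frobenius symbol
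\begin{equation*}
\left(\begin{matrix} a_1 & a_2 & \cdots & a_d\\ b_1 & b_2 & \cdots & b_d\end{matrix}\right),
\end{equation*}
whose rows are strictly decreasing sequences of nonnegative integers with total sum $n-d$. The differences $a_t-b_t$ are the successive ranks of the partition.

In an overpartition \cite{CL}, one copy of each part size may carry an overline. Andrews \cite{A15} placed overlines on Frobenius symbols instead, at most one in each row, at positions governed by the successive ranks and by two integers $k\ge 3$ and $1\le i<k$. The resulting objects are the $(k,i)$-singular overpartitions, whose definition is recalled in Section~\ref{singular}.

\begin{theorem}[Andrews, \cite{A15}]\label{thm1}
There are as many $(k,i)$-singular overpartitions of $n$ as there are overpartitions of $n$ into parts not divisible by $k$ whose overlined parts are all congruent to $\pm i$ modulo $k$.
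\end{theorem}

If $\overline{Q}_{k,i}(n)$ denotes the former number, the theorem reads
\begin{equation*}
\sum_{n\ge 0}\overline{Q}_{k,i}(n)q^n=\prod_{j\ge 1}\frac{(1+q^{kj-k+i})(1+q^{kj-i})(1-q^{kj})}{1-q^j}.
\end{equation*}
When $k=2i$, the classes $i$ and $-i$ must be kept apart, as they are in this product. There are then two kinds of overline, and a part congruent to $i$ may occur once with each kind.

Andrews asked for a bijective proof. Seo and Yee \cite{SY} found one, and it gives the refinement stated below as Theorem~\ref{thm4.1}. They assemble their bijection from shifts, shifted conjugates, and Dyson's map \cite{D}, whose action on Frobenius symbols splits into eight cases. Two lemmas, each with four conditions and five conclusions, show that the pieces fit together, and an induction applies the two lemmas in turn.

The purpose of this paper is to prove the refined theorem bijectively with one involution and one lemma about it. We let the two rows have different lengths, so that nothing has to be turned back into a Frobenius symbol along the way. We also prove more than is needed: in Theorem~\ref{general}, the two bounds on the ranks coming from $k$ and $i$ are replaced by an arbitrary list of bounds. Each step deletes the first bound from the list, so the induction has no cases and no inequality to carry along. We have not seen Theorem~\ref{general} stated elsewhere.

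The tools have a long history. Alternating sequences of successive ranks are the oscillations counted by Andrews \cite{A72} and Bressoud \cite{B} with generating functions. Exchanging tails is the idea behind the Lindstr\"om--Gessel--Viennot involution \cite{GV}. Its use on two-rowed arrays with rows of unequal lengths comes from the work of Krattenthaler and Mohanty \cite{KM} on lattice paths in a strip (see also \cite{K}), and our map $\varphi_e$ is an adaptation of their reflection. Elizalde \cite{E} applied such arrays to paths that cross a line repeatedly, and Corteel, Elizalde and Savage \cite{CES} applied \cite{KM} to partitions whose ranks are bounded on one side. Frobenius symbols with weakly decreasing rows appear in \cite{SY2}. Finally, we follow \cite{SY} in using Wright's map \cite{W} for the overlined parts. None of these results is assumed in the proof.

Section~\ref{sec2} contains the definitions and two classical correspondences. In Section~\ref{sec3}, singular overpartitions are mapped to ordinary partitions. The refined form of Theorem~\ref{thm1} is deduced in Section~\ref{sec4}.

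\section{Preliminaries}\label{sec2}

\subsection{Definitions}
For a partition $\lambda$, we write $|\lambda|$ for its size, $\ell(\lambda)$ for its number of parts, and $\lambda'$ for its conjugate. If its Durfee square has side $d$, its Frobenius symbol has entries $a_t=\lambda_t-t$ and $b_t=\lambda'_t-t$ for $1\le t\le d$. Conjugation interchanges the two rows and negates the ranks.

The number of partitions of $n$ is $p(n)$, which is $0$ for $n<0$. We put $\binom m2=m(m-1)/2$ for every integer $m$.

\subsection{$(k,i)$-singular overpartitions}\label{singular}
A column of a Frobenius symbol is \emph{positive} if its rank is at least $k-i-1$, \emph{negative} if its rank is at most $1-i$, and \emph{neutral} otherwise. Since $k\ge3$, no column is both positive and negative. Ignore the neutral columns and divide the others into maximal runs of the same sign. These runs are the parity blocks of \cite{A15,SY} with their neutral columns left out. The first column of a run is its \emph{anchor}. We number the anchors $1,2,\ldots$ from the left. Their signs alternate.

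To \emph{mark} an anchor is to overline its top entry if it is positive, and its bottom entry if it is negative. A \emph{$(k,i)$-singular overpartition} is a Frobenius symbol in which no anchor, one anchor, or two consecutive anchors are marked.

\subsection{Arrays}
An \emph{array} $X$ consists of two finite, possibly empty, weakly decreasing rows of nonnegative integers. Zeros count as entries. If the top row has $r$ entries and the bottom row has $s$, then the \emph{excess} of $X$ is $r-s$ and its \emph{weight} is
\begin{equation*}
|X|=rs+(\text{sum of the entries}).
\end{equation*}
The next lemma is the Durfee rectangle dissection.

\begin{lemma}\label{durfee}
For each integer $c$, the arrays of excess $c$ and weight $n$ are in bijection with the partitions of $n$.
\end{lemma}

\begin{proof}
Take a rectangle with $r$ rows and $s$ columns. Lengthen its rows by the top entries and its columns by the bottom entries. This gives a Young diagram with $|X|$ cells. Conversely, follow the boundary of a Young diagram, prolonged along the two axes, from lower left to upper right. At each step the row coordinate minus the column coordinate drops by one. So exactly one lattice point $(r,s)$ of the boundary has $r-s=c$, and it is the corner of the rectangle.
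\end{proof}

We write an array of excess $c\ge0$ with its rows aligned on the right,
\begin{equation}\label{X}
X=\left(\begin{matrix} x_{1-c} & \cdots & x_0 & x_1 & \cdots & x_d\\ & & & y_1 & \cdots & y_d\end{matrix}\right),
\end{equation}
and call the numbers $\rho_t=x_t-y_t$, $1\le t\le d$, its \emph{ranks}. The array of excess $0$ corresponding to $\lambda$ has $x_t=\lambda_t-d$ and $y_t=\lambda'_t-d$, so its ranks are the successive ranks of $\lambda$.

\subsection{Wright map}

\begin{lemma}\label{wright}
Let $m$ be an integer. Consider the pairs $(\alpha,\beta)$ of partitions into distinct parts, congruent to $i$ and to $-i$ modulo $k$ respectively, with $\ell(\alpha)-\ell(\beta)=m$. They are in bijection with all partitions $\kappa$, in such a way that
\begin{equation*}
|\alpha|+|\beta|=k|\kappa|+k\binom m2+im.
\end{equation*}
\end{lemma}

\begin{proof}
Let $r=\ell(\alpha)$ and $s=\ell(\beta)$, and write
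\begin{equation*}
\alpha_t=k(x_t+r-t)+i,\qquad \beta_t=k(y_t+s-t+1)-i.
\end{equation*}
Then $(x_1,\ldots,x_r)$ and $(y_1,\ldots,y_s)$ are the rows of an arbitrary array of excess $m$. Let $\kappa$ be the partition given by Lemma~\ref{durfee}. The sizes are as stated because $\binom r2+\binom{s+1}2=rs+\binom{r-s}2$.
\end{proof}

\section{Singular overpartitions and alternating ranks}\label{sec3}

\subsection{Singular overpartitions of index $m$}
A singular overpartition with no marked anchor has \emph{index} $0$. Otherwise, let $s$ be the number of its first marked anchor. The index is $s$ if the last marked anchor is negative, and $-s$ if it is positive. Seo and Yee put dots on the blocks $1,\ldots,s$ when one anchor is marked, and on the blocks $2,\ldots,s+1$ when two are. In their terms, therefore, index $m$ means $|m|$ dotted blocks, the last of which is negative for $m>0$ and positive for $m<0$.

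This section is devoted to the following theorem, which is \cite[Theorem 3.1]{SY}.

\begin{theorem}\label{thm3.1}
For every integer $m$, there is an explicit bijection from the $(k,i)$-singular overpartitions of $n$ of index $m$ to the partitions of $n-k\binom m2-im$.
\end{theorem}

We first dispose of the overlines.

\begin{lemma}\label{erase}
Let $m>0$. Erasing the overlines is a bijection from the $(k,i)$-singular overpartitions of index $m$ to the Frobenius symbols that have $m$ non-neutral columns, not necessarily adjacent, which alternate in sign and end with a negative column.
\end{lemma}

\begin{proof}
To get index $m$, we must mark anchor $m$ alone if it is negative, and anchors $m$ and $m+1$ otherwise. So a symbol has at most one marking of index $m$, and it has one exactly when some negative anchor has number at least $m$. Such an anchor and the $m-1$ anchors before it are columns of the required kind. Conversely, $m$ alternating columns lie in different runs, so if the last one is negative, its run has a negative anchor with number at least $m$.
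\end{proof}

Let $e_1,\ldots,e_m$ be nonnegative integers. A sequence $\rho_1,\ldots,\rho_d$ \emph{has the pattern} $(e_1,\ldots,e_m)$ if there are indices $t_1<\cdots<t_m$ with
\begin{equation*}
\rho_{t_1}\ge e_1,\qquad \rho_{t_2}\le -e_2,\qquad \rho_{t_3}\ge e_3,\qquad\ldots.
\end{equation*}
A partition or an array has a pattern if its sequence of ranks does. Every sequence has the empty pattern. We shall obtain Theorem~\ref{thm3.1} from a more general statement.

\begin{theorem}\label{general}
The partitions of $n$ that have the pattern $(e_1,\ldots,e_m)$ are in explicit bijection with the partitions of
\begin{equation*}
n-\sum_{j=1}^m(2j-1)(e_j+1).
\end{equation*}
\end{theorem}

\subsection{Exchange of tails}
Fix $c\ge0$. Let $(u_{1-c},\ldots,u_g)$ and $(v_1,\ldots,v_h)$ be weakly decreasing rows of integers, which may be negative. We call $(g,h)$ their \emph{shape} and put $v_{h+1}=-\infty$. Their \emph{cut} is the least $t$ with $1\le t\le\min(g,h+1)$ and $u_t\ge v_t$, if there is one. In that case the \emph{exchange} is the operation
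\begin{equation*}
\left(\begin{array}{l|l} u_{1-c},\ldots,u_t & u_{t+1},\ldots,u_g\\ v_1,\ldots,v_{t-1} & v_t,\ldots,v_h\end{array}\right)
\longmapsto
\left(\begin{array}{l|l} u_{1-c},\ldots,u_t & v_t,\ldots,v_h\\ v_1,\ldots,v_{t-1} & u_{t+1},\ldots,u_g\end{array}\right),
\end{equation*}
where the new rows are again indexed from $1-c$ and from $1$. The two pieces to the right of the bar are the \emph{tails}.

Every entry to the left of the bar is at least $u_t$, since $v_j>u_j$ for $1\le j<t$. Every entry to the right is at most $u_t$. Hence the new rows are weakly decreasing and have the same cut, and so \emph{the exchange is an involution}. It changes the shape $(g,h)$ into $(h+1,g-1)$.

Now let $e\ge0$, let $X$ be an array as in \eqref{X} with some rank at least $e$, and let $\rho_t$ be the first such rank. Subtract $e$ from the top row, so that the cut is $t$. Apply the exchange, and add $e$ to the bottom row. The result is
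\begin{equation}\label{phi}
\varphi_e(X)=\left(\begin{array}{r} x_{1-c}-e,\ \ldots,\ x_t-e,\ y_t,\ y_{t+1},\ \ldots,\ y_d\\ y_1+e,\ \ldots,\ y_{t-1}+e,\ x_{t+1},\ \ldots,\ x_d\end{array}\right).
\end{equation}

\begin{lemma}\label{step}
Let $c,e\ge0$.
\begin{enumerate}
\item The map $\varphi_e$ is a bijection from the arrays of excess $c$ with some rank at least $e$ to all arrays of excess $c+2$.
\item $|\varphi_e(X)|=|X|-(c+1)(e+1)$.
\item The ranks of $\varphi_e(X)$ are $t-1$ negative numbers followed by $-\rho_{t+1},\ldots,-\rho_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lowering the top row of an array in the first set by $e$ gives rows of shape $(d,d)$, $d\ge1$, that have a cut. Lowering the bottom row of an array of excess $c+2$ by $e$ gives rows of shape $(d+1,d-1)$, $d\ge1$. Rows of this second shape always have a cut, since $v_d=-\infty$. The exchange is a bijection between the rows with a cut of these two shapes, so only the nonnegativity of the entries remains to be checked.

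In both shapes, the lowered row has a tail of length $d-t$ and the other row has a tail of length $d-t+1\ge1$. No entry to the left of the bar is smaller than an entry of this longer tail. So in both shapes, the rows come from an array exactly when the entries of the longer tail are at least $0$ and those of the shorter tail are at least $-e$. The exchange preserves this condition.

(2) By \eqref{phi}, the sum of the entries drops by $(t+c)e-(t-1)e=(c+1)e$. The product of the row lengths drops by $(d+c)d-(d+c+1)(d-1)=c+1$.

(3) The last $d-t$ columns of \eqref{phi} are those of $X$ turned upside down. For $1\le j<t$, the entry above $y_j+e$ stands two places to the right of $x_j-e$. It is therefore at most $x_j-e$, and $x_j-e<y_j\le y_j+e$.
\end{proof}

\subsection{The bijection}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $m\ge1$, and let $X$ be an array of excess $c\ge0$ whose first rank that is at least $e_1$ is $\rho_t$. In an occurrence of the pattern $(e_1,\ldots,e_m)$ we may always take $t_1=t$. So $X$ has this pattern if and only if the sequence $-\rho_{t+1},\ldots,-\rho_d$ has the pattern $(e_2,\ldots,e_m)$. Putting negative numbers in front of a sequence does not change which patterns it has, since no occurrence begins with a negative number.

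By Lemma~\ref{step}(1) and (3), then, $\varphi_{e_1}$ is a bijection from the arrays of excess $c$ with the pattern $(e_1,\ldots,e_m)$ to the arrays of excess $c+2$ with the pattern $(e_2,\ldots,e_m)$. It follows that
\begin{equation*}
\varphi_{e_m}\circ\cdots\circ\varphi_{e_1}
\end{equation*}
is a bijection from the arrays of excess $0$ with the pattern $(e_1,\ldots,e_m)$ to all arrays of excess $2m$. The $j$th map is applied with $c=2j-2$, so it lowers the weight by $(2j-1)(e_j+1)$. Lemma~\ref{durfee} turns the arrays at both ends into partitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3.1}]
For $m=0$, take the identity. Interchanging the rows of a singular overpartition replaces $(i,m)$ by $(k-i,-m)$, which leaves $k\binom m2+im$ unchanged. So we may assume that $m>0$.

Put $e_j=i-1$ if $m-j$ is even, and $e_j=k-i-1$ if $m-j$ is odd. The condition in Lemma~\ref{erase} says that the underlying partition (for even $m$) or its conjugate (for odd $m$) has the pattern $(e_1,\ldots,e_m)$. Now apply Theorem~\ref{general}. Since $e_j+e_{j+1}+2=k$, the size drops by
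\begin{equation*}
\sum_{j=1}^m(2j-1)(e_j+1)=\sum_{j=1}^{m-1}j\,(e_j+e_{j+1}+2)+m(e_m+1)=k\binom m2+im. \qedhere
\end{equation*}
\end{proof}

\begin{example}\label{ex1}
Let $(k,i)=(5,2)$, and consider the singular overpartition
\begin{equation*}
\left(\begin{matrix} 12 & 10 & \overline{9} & 6 & 2 & 1\\ 13 & 10 & 7 & 5 & \overline{4} & 1\end{matrix}\right)
\end{equation*}
of $86$. Its ranks are $-1,0,2,1,-2,0$, and its anchors are the columns $1$, $3$ and $5$. The index is $2$, so $(e_1,e_2)=(2,1)$. We start from the array of excess $0$ and print in bold the column at which each cut is made:
\begin{align*}
\left(\begin{matrix} 7&6&\mathbf{6}&4&1&1\\ 8&6&\mathbf{4}&3&3&1\end{matrix}\right)
&\stackrel{\varphi_2}{\longmapsto}
\left(\begin{matrix} 5&4&4&4&3&\mathbf{3}&1\\ &&10&8&4&\mathbf{1}&1\end{matrix}\right)\\
&\stackrel{\varphi_1}{\longmapsto}
\left(\begin{matrix} 4&3&3&3&2&2&1&1\\ &&&&11&9&5&1\end{matrix}\right).
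\end{align*}
The weights are $86$, $83$ and $77$. Attaching the last array to a rectangle with $8$ rows and $4$ columns gives the partition $(8,7^3,6^2,5^2,4,3^4,2^4,1^2)$ of $77$, where exponents denote multiplicities.
\end{example}

\begin{remark}
For $c=0$ and $t=1$, the map $\varphi_e$, read on partitions, is conjugation followed by Dyson's map. Moreover, our cuts fall at the anchors of the dotted blocks of \cite{SY}, taken from left to right instead of from right to left. We do not claim that the resulting correspondence differs from that of Seo and Yee. The simplification is in its construction and its proof.
\end{remark}

\section{The theorem of Andrews}\label{sec4}

Let $\overline{Q}_{k,i}(n,m)$ count the $(k,i)$-singular overpartitions of $n$ of index $m$. Among the overpartitions of $n$ described in Theorem~\ref{thm1}, let $\overline{C}_{k,i}(n,m)$ count those whose overlined parts in the classes $i$ and $-i$ form partitions $\alpha$ and $\beta$ with $\ell(\alpha)-\ell(\beta)=m$.

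\begin{theorem}[Seo and Yee, \cite{SY}]\label{thm4.1}
For every integer $m$,
\begin{equation*}
\overline{Q}_{k,i}(n,m)=p\left(n-k\binom m2-im\right)=\overline{C}_{k,i}(n,m),
\end{equation*}
and both equalities are given by explicit bijections.
\end{theorem}

\begin{proof}
The first bijection is that of Theorem~\ref{thm3.1}. For the second, take an overpartition counted by $\overline{C}_{k,i}(n,m)$, and let $\kappa$ correspond to $(\alpha,\beta)$ under Lemma~\ref{wright}. Replace the overlined parts by the parts of $\kappa$, each multiplied by $k$. This lowers the size by $k\binom m2+im$. The map is a bijection because every partition splits uniquely into its parts that are divisible by $k$ and its parts that are not.
\end{proof}

Taking the union of these bijections over all $m$ proves Theorem~\ref{thm1} bijectively.

\begin{example}
In the partition found in Example~\ref{ex1}, the multiples of $5$ give $\kappa=(1,1)$. The array of excess $2$ corresponding to $\kappa$ has top row $(1,1)$ and empty bottom row, so $\alpha=(12,7)$ and $\beta$ is empty. The singular overpartition of Example~\ref{ex1} is thus matched with
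\begin{equation*}
(\overline{12},8,\overline{7},7^3,6^2,4,3^4,2^4,1^2),
\end{equation*}
an overpartition counted by $\overline{C}_{5,2}(86,2)$.
\end{example}

\end{document}
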